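\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Sums of powers in arithmetic progression]{The equation $x^k+(x+d)^k+\cdots+(x+(j-1)d)^k=y^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation of the title with $\gcd(x,d)=1$ and $y\neq0$. For $k=5$ and every $j\geq3$, and for each $k\geq4$ and all but finitely many $j$, we show that it has no solutions for a set of prime exponents $n$ of positive density. If $k\geq5$ and some odd prime $q\mid j$ satisfies $q^2\nmid jk$ and $(q-1)\mid(k-1)$, we show that it has only finitely many solutions $(x,d,y,n)$. The proofs use Frey curves over totally real fields and the symplectic method, and require no computation of modular forms.
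\end{abstract}

\maketitle

%-------------------------------------------
\section{Introduction}
%-------------------------------------------

Let $F$ be an integral binary form of degree at least five with no repeated factor. By a theorem of Darmon and Granville \cite[Theorem 1]{DG}, the equation
\begin{equation}\label{GSE}
F(x,d)=y^n,\qquad \gcd(x,d)=1,
\end{equation}
has finitely many integer solutions for each fixed $n\geq2$. Solutions with $|y|>1$ should cease to exist once $n$ is large, but this is known for few forms.

The forms
$$
S_j(x,d,k)=\sum_{i=0}^{j-1}(x+id)^k
$$
have long served as a testing ground; see \cite{Survey} for the history. Our subject is the equation
\begin{equation}\label{eq:main}
S_j(x,d,k)=y^n,\qquad \gcd(x,d)=1,\quad y\neq0,\quad n\geq2.
\end{equation}
Much of the literature restricts $d$, as in \cite{BPS,DDKT}, or in the theorem of Patel and Siksek \cite{PS} that for fixed $d$ and even $k$ almost all $j$ give no solutions. With $d$ unrestricted, equation \eqref{eq:main} was solved for $(j,k)=(3,4)$ by van Langen \cite{Langen} and for $(j,k)=(3,5)$ by Bennett and Koutsianas \cite{BK}. The proof in \cite{BK} rests on the fact that $3\mid y$, and its authors point out that this persists for $k=5$ and $j\equiv\pm3\pmod{18}$.

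The closest subsequent work is that of Villagra Torcomian \cite{VT}, also for $k=5$. He bounds prime exponents $n$ explicitly when $j\equiv\pm3\pmod{18}$, restricts the parity of solutions when $j=5$, and excludes a positive proportion of prime exponents when $j=7$. The last two results depend on computing newforms, and the levels are partly out of reach already for $j=5$. We treat every length.

\begin{theorem}\label{thm:all}
For each $k\geq4$ there is an integer $j_0(k)$, with $j_0(5)=3$, having the following property. For every $j\geq j_0(k)$ there is a positive integer $M=M(j,k)$ such that equation \eqref{eq:main} has no solution in which $n$ is divisible by a prime $p\equiv-1\pmod M$.
\end{theorem}

For a two-parameter family of pairs $(j,k)$, we can handle all exponents.

\begin{theorem}\label{thm:finite}
Let $j\geq3$ and $k\geq5$, and suppose that there is an odd prime $q$ with
$$
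q\mid j,\qquad q^2\nmid jk,\qquad k\equiv1\pmod{q-1}.
$$
Then equation \eqref{eq:main} has only finitely many solutions $(x,d,y,n)$.
\end{theorem}

The equations with $k=5$ and $j\equiv\pm3\pmod{18}$ correspond to $q=3$. Theorem \ref{thm:finite} also covers, for example, five terms when $k\equiv1\pmod4$ and $5\nmid k$, and seven terms when $k\equiv1\pmod6$ and $7\nmid k$. Almost every $j$ is exactly divisible by some odd prime $q$, and the theorem then applies to a set of $k$ of density $1/q$. In contrast to \cite{BK}, we do not list the solutions, and our constants are not made effective.

Both proofs begin with the observation that $S_j(x,d,k)$ splits into factors of degree at most two over a totally real field, for all $j$ and $k$. This comes from an argument going back to P\'olya \cite{Polya} (compare \cite{PoSt}). From the factors we build Frey curves of signature $(n,n,2)$, following \cite{BS}, in the way that Freitas \cite{Freitas} uses the quadratic factors of $x^r+y^r$. Theorem \ref{thm:finite} then follows by extending the local argument of \cite{BK} from $3$ to $q$. For Theorem \ref{thm:all} we use the sign argument of Halberstadt and Kraus \cite{HK}; see \cite{FN} for another use of the symplectic method over totally real fields. This needs two bad primes of opposite type on one and the same curve. Our main task is to find such a curve for every putative solution. One prime will divide $j$, and the other will divide the discriminant of the form.

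%-------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%-------------------------------------------

Let $j\geq3$ and $k\geq4$. Suppose that \eqref{eq:main} holds with $n=p$ prime, and put
$$
u=2x+(j-1)d,
$$
so that $\gcd(u,d)\mid2$. Then $2^ky^p=j\,d^kf_j(u/d)$, where the right side is read as a binary form and
$$
f_j(U)=\frac1j\sum_{i=0}^{j-1}(U+2i+1-j)^k=U^k+\binom k2\frac{j^2-1}{3}\,U^{k-2}+\cdots .
$$

\begin{lemma}\label{lem:roots}
For every integer $j\geq2$, the roots of $f_j$ are simple and lie on the imaginary axis.
\end{lemma}

\begin{proof}
Let $T$ be the operator $h(U)\mapsto h(U+1)$. Then $jf_j$ is the image of $U^k$ under
$$
\sum_{i=0}^{j-1}T^{2i+1-j}=\prod_{\zeta^j=1,\ \zeta\neq1}(T-\zeta T^{-1}).
$$
Suppose that $h$ has degree $k$ and roots $\mathrm{i}r_1,\dots,\mathrm{i}r_k$, with each $r_a$ real. For real $t$ we have
$$
\frac{h(\mathrm{i}t+1)}{h(\mathrm{i}t-1)}=\exp\Big(-2\mathrm{i}\sum_{a=1}^k\arccot(t-r_a)\Big).
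$$
The sum decreases strictly from $k\pi$ to $0$, so the quotient takes each value $\zeta\neq1$ on the unit circle exactly $k$ times. Hence $(T-\zeta T^{-1})h$, which has degree $k$, has $k$ distinct roots on the imaginary axis. The lemma follows by induction on the number of factors.
\end{proof}

Write $k=2m+\epsilon$ with $\epsilon\in\{0,1\}$. Since $f_j(-U)=(-1)^kf_j(U)$, we have
$$
f_j(U)=U^\epsilon g_j(U^2),\qquad g_j(W)=\prod_{a=1}^m(W+w_a),
$$
with distinct positive real numbers $w_a$. The field $K=\QQ(w_1,\dots,w_m)$ is therefore totally real and Galois over $\QQ$. Put $w_0=0$ and $A_a=u^2+w_ad^2$. Our equation becomes
\begin{equation}\label{eq:factor}
2^ky^p=j\,u^\epsilon A_1\cdots A_m .
\end{equation}
Let $I=\{1,\dots,m\}$ if $k$ is even and $I=\{0,1,\dots,m\}$ if $k$ is odd. Then $A_a\neq0$ for $a\in I$. We will use the identities
\begin{gather}
A_a-A_b=(w_a-w_b)d^2,\label{id1}\\
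w_bA_a-w_aA_b=(w_b-w_a)u^2,\label{id2}\\
(w_b-w_c)^2A_a^2-4(w_c-w_a)(w_a-w_b)A_bA_c=Z^2,\label{id3}
\end{gather}
where $Z=(w_c-w_a)A_b-(w_a-w_b)A_c$. The last holds because
$$
(w_b-w_c)A_a+(w_c-w_a)A_b+(w_a-w_b)A_c=0.
$$

To a relation $\alpha+\beta=\gamma z^2$ in $K$ with $\alpha\beta\gamma\neq0$, we attach the Frey curve
$$
E\;:\;Y^2=X^3+2\gamma zX^2+\alpha\gamma X.
$$
It has $\Delta=64\alpha^2\beta\gamma^3$ and $c_4=16\gamma(\alpha+4\beta)$. Its modular invariant is
$$
J=\frac{64(s+4)^3}{s^2},\qquad\text{where } s=\alpha/\beta .
$$
Hence, for any non-archimedean valuation $v$,
\begin{equation}\label{eq:J}
v(J)=\begin{cases}
12v(2)-2v(s)&\text{if } v(s)>6v(2),\\
6v(2)+v(s)&\text{if } v(s)<-6v(2).
\end{cases}
\end{equation}
For distinct indices in $I$, which we take to be nonzero in \eqref{id2}, the three identities give curves $E_{ab}$, $E'_{ab}$ and $E_{abc}$ over $K$. Their parameters $s$ are
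$$
s_{ab}=-\frac{A_a}{A_b},\qquad s'_{ab}=-\frac{w_bA_a}{w_aA_b},\qquad
s_{abc}=-\frac{(w_b-w_c)^2A_a^2}{4(w_c-w_a)(w_a-w_b)A_bA_c}.
$$

Let $\Sigma$ be a finite set of primes of $K$, depending only on $j$ and $k$, outside which $2j$ and all $w_a-w_b$ with $0\leq a<b\leq m$ are units. We include in $\Sigma$ the primes above the auxiliary prime $\ell=\ell(j,k)$ chosen later. A prime $\fr\notin\Sigma$ divides at most one $A_a$, by \eqref{id1} and \eqref{id2}. It follows from \eqref{eq:factor} that $p\mid\ord_\fr A_a$ for all $a\in I$. Moreover, if $\fr\mid\Delta$ then $\fr\nmid c_4$. Thus each of our curves satisfies
\begin{equation}\label{eq:hyp}
E\text{ is semistable at }\fr\text{ and }p\mid\ord_\fr\Delta_\fr,\quad\text{for all }\fr\notin\Sigma,
\end{equation}
where $\Delta_\fr$ is the minimal discriminant at $\fr$.

%-------------------------------------------
\section{The modular argument}
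%-------------------------------------------

Let $K$ be a totally real Galois number field. We use the following known results.

\begin{enumerate}
\item[(A)] The non-modular elliptic curves over $K$ have only finitely many modular invariants \cite[Theorem 5]{FLHS}.
\item[(B)] If $p$ is large in terms of $K$ and $E/K$ is semistable above $p$, then $\bar\rho_{E,p}$ is irreducible \cite[Theorem 6]{FS}.
\item[(C)] Suppose, in addition to the hypotheses of (B), that $E$ is modular and that $p\mid\ord_\fr\Delta_\fr$ for all $\fr\mid p$. Then $\bar\rho_{E,p}\sim\bar\rho_{\ff,\varpi}$ for a Hilbert newform $\ff$ of parallel weight $2$ and a prime $\varpi\mid p$ of its eigenvalue field. The level of $\ff$ is the conductor of $E$ with those multiplicative primes $\fr$ removed for which $p\mid\ord_\fr\Delta_\fr$. This is level lowering, due to Fujiwara, Jarvis and Rajaei; see \cite[Theorem 7]{FS}.
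\item[(D)] Suppose further that $\ff$ has rational eigenvalues, and that $E$ has potentially multiplicative reduction at a prime $\fq\nmid p$ with $p\mid\#\bar\rho_{E,p}(I_\fq)$ and $p\nmid\Norm(\fq)\pm1$. Then $\ff$ corresponds to an elliptic curve over $K$ \cite[Corollary 2.2]{FS}.
\end{enumerate}

Fix a constant $C\geq1$. Given $p$ and an elliptic curve $E/K$ with invariant $J$, we call a prime $\fq$ of $K$
\begin{itemize}
\item \emph{deep} if $\ord_\fq J<0$ and $\ord_\fq J\equiv r\pmod p$ for some $0\leq r\leq C$;
\item \emph{shallow} if $-C\leq\ord_\fq J<0$.
\end{itemize}

\begin{proposition}\label{prop:mod}
Let $\Sigma$ be a finite set of primes of $K$. There are $p_0$ and $M$, depending only on $K$, $\Sigma$ and $C$, with the following property. Let $p>p_0$ be prime, let $E/K$ satisfy \eqref{eq:hyp}, and let $\fq\in\Sigma$ be deep for $E$. Then
\begin{enumerate}
\item[(i)] $p\nmid\ord_\fq J$;
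\item[(ii)] if $p\equiv-1\pmod M$, no prime of $\Sigma$ is shallow for $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a finite subset of $K^*$ representing $K_\fr^*/K_\fr^{*2}$ for each $\fr\in\Sigma$. After a quadratic twist by one of its elements, $E$ has multiplicative reduction at $\fq$. The invariant $J$ is unchanged, and \eqref{eq:hyp} still holds outside a fixed finite set $\Sigma'\supseteq\Sigma$.

Since $\ord_\fq J\leq C-p$, the curve $E$ is modular for large $p$, by (A). From (B) and (C) we obtain a newform $\ff$ whose level is supported on $\Sigma'$. Conductor exponents of elliptic curves over $K$ are bounded, so $\ff$ lies in a finite set independent of $p$ and $E$.

If $p\mid\ord_\fq J$, then $\fq$ does not divide the level of $\ff$, and
$$
a_\fq(\ff)\equiv\pm(\Norm(\fq)+1)\pmod\varpi .
$$
The two sides are unequal, because $|a_\fq(\ff)|\leq2\Norm(\fq)^{1/2}$ by \cite{Blasius}. Taking the norm of their difference bounds $p$. This proves (i).

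For (ii), suppose that $\fl\in\Sigma$ is shallow. If $\ff$ is irrational, fix $\fr\notin\Sigma'$ with $a_\fr(\ff)\notin\QQ$. For $\fr\nmid p$, this eigenvalue is congruent modulo $\varpi$ to a rational integer of absolute value at most $\Norm(\fr)+1$, which bounds $p$. We may therefore assume that $\ff$ is rational.

By (i) and the inequality $p>C$, neither $\ord_\fq J$ nor $\ord_\fl J$ is divisible by $p$. The theory of the Tate curve shows that the images of inertia at $\fq$ and $\fl$ have order divisible by $p$. By (D), there is a Galois isomorphism $\phi:E[p]\to E_\ff[p]$, where $E_\ff$ belongs to a fixed finite set of elliptic curves. As $p\geq5$, the curve $E_\ff$ has potentially multiplicative reduction at $\fq$ and $\fl$. Thus its invariant $J_\ff$ has negative order at both primes.

We now recall the criterion of Kraus and Oesterl\'e \cite{KO}. Say that $\phi$ raises the Weil pairing $e_p$ to the power $\lambda\in\mathbb F_p^*$. Let $\fr\in\{\fq,\fl\}$ have uniformizer $\pi$. Choose a square $\sigma$ in the inertia group with $\sigma(\pi^{1/p})=\zeta\pi^{1/p}$ and $\zeta\neq1$. Being a square, $\sigma$ acts on $E[p]$ as it does on the $p$-torsion of the Tate curve with invariant $J$. The parameter $\tau$ of that curve has $\ord_\fr\tau=-\ord_\fr J$. For the point $P=\zeta^{a}\tau^{b/p}$ we have
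$$
e_p(\sigma P,P)=\zeta^{\pm b^2\ord_\fr J},
$$
with a sign depending only on the convention for $e_p$. The same holds for $E_\ff$. Applying $\phi$ shows that $\lambda\,\ord_\fr J\,\ord_\fr J_\ff$ is a nonzero square modulo $p$. Hence so is
$$
r\cdot\ord_\fq J_\ff\cdot\ord_\fl J\cdot\ord_\fl J_\ff ,
$$
where $1\leq r\leq C$ is the residue of $\ord_\fq J$. This product is a negative integer whose absolute value is at most some $H=H(K,\Sigma,C)$. Take $M=8\cdot H!$. If $p\equiv-1\pmod M$, quadratic reciprocity shows that every positive integer up to $H$ is a square modulo $p$, while $-1$ is not. This is a contradiction.
\end{proof}

After replacing $M$ by a multiple, the congruence $p\equiv-1\pmod M$ forces $p$ to exceed any given bound. In proving Theorem \ref{thm:all} we may thus assume that $p$ is large in terms of $j$ and $k$. The constant $C$ will likewise depend only on $j$ and $k$.

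%-------------------------------------------
\section{The case $k\equiv1\pmod{q-1}$}
%-------------------------------------------

Here we prove Theorem \ref{thm:finite}. Note that $k$ is odd, so $0\in I$. Let $v$ be the $q$-adic valuation and put $h=jf_j\in\ZZ[U]$.

If $q\mid d$, then $q\nmid u$ and $2^ky^p\equiv ju^k\pmod{q^2}$. This gives $v(y^p)=1$, which is impossible. Hence $u/d\in\ZZ_q$.

The numbers $2i+1-j$, for $0\leq i<j$, cover each residue class modulo $q$ exactly $j/q$ times. By Fermat's little theorem, every $U\in\ZZ_q$ satisfies
$$
h(U)\equiv jU\equiv0,\qquad h'(U)\equiv k\,\frac jq\,(q-1)\not\equiv0\pmod q .
$$
By Hensel's lemma, each residue class contains a unique root $\theta\in\ZZ_q$ of $h$, and $v(h(U))=v(U-\theta)$ on that class. In particular $q\mid y$, and the root $\theta\equiv u/d$ satisfies
$$
v(u/d-\theta)=p\,v(y)>0.
$$

If $q\nmid u$, put $\theta_1=\theta$. If $q\mid u$, then $\theta=0$, and we let $\theta_1$ be the root congruent to $1$. Fix an embedding $K\to\overline{\QQ}_q$, with corresponding prime $\fq$. Then $-\theta_1^2=w_a$ for some $a\geq1$, and
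$$
A_a=(u-\theta_1d)(u+\theta_1d).
$$
Since $q$ is odd, the pair $(v(A_0),v(A_a))$ equals $(0,p\,v(y))$ in the first case and $(2p\,v(y),0)$ in the second. By \eqref{eq:J}, the invariant of $E_{0a}$ has negative order at $\fq$, and this order is divisible by $p$. Proposition \ref{prop:mod}(i) therefore bounds $p$ in terms of $j$ and $k$.

A solution of \eqref{eq:main} gives a solution with the same $(x,d)$ for each prime $p\mid n$. By Lemma \ref{lem:roots}, the form $S_j(x,d,k)$ has $k\geq5$ distinct linear factors. The theorem of Darmon and Granville quoted in the introduction thus leaves finitely many pairs $(x,d)$ for each of the remaining primes $p$. As $q\mid y$, each pair gives finitely many $(y,n)$. This proves Theorem \ref{thm:finite}.

%-------------------------------------------
\section{The case of large $j$}\label{sec:large}
%-------------------------------------------

We now prove Theorem \ref{thm:all} for fixed $k\geq4$ and large $j$. In terms of Bernoulli polynomials, $f_j$ is the value at $t=j$ of
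$$
f_t(U)=\frac{2^k}{(k+1)t}\left(B_{k+1}\Big(\frac{U+1+t}2\Big)-B_{k+1}\Big(\frac{U+1-t}2\Big)\right).
$$
We have $f_t(U)=U^\epsilon g_t(U^2)$, where $g_t(W)\in\QQ[t^2,W]$ is monic of degree $m\geq2$ in $W$. From $B_i(1-X)=(-1)^iB_i(X)$ and $B_i'=iB_{i-1}$ we find
\begin{equation}\label{eq:special}
f_0(U)=2^kB_k\Big(\frac{U+1}2\Big),\qquad g_t(0)=\frac{\kappa}{t}\,B_{2m+1}\Big(\frac{1+t}2\Big),
\end{equation}
with a constant $\kappa>0$. Also $g_1(W)=W^m$.

Bernoulli polynomials have no multiple roots, by Brillhart \cite{Brillhart} and Dilcher \cite{Dilcher}. Hence $g_t(0)$ has $2m$ simple nonzero roots, among them $\pm1$, and the polynomial
$$
\Phi(t)=g_t(0)\disc(g_t)
$$
satisfies $\Phi(0)\neq0$.

\subsection{The roots $w_a$ and an auxiliary prime}

\begin{lemma}\label{lem:irr}
If $j$ is large in terms of $k$, none of $w_1,\dots,w_m$ is rational.
\end{lemma}

\begin{proof}
The polynomial $g_t$ is Eisenstein at $t-1$ over $\mathbb C[t]$, so the curve $g_t(W)=0$ is absolutely irreducible. As $t\to\infty$,
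$$
t^{-k}f_t(tU)\longrightarrow\frac{(U+1)^{k+1}-(U-1)^{k+1}}{2(k+1)},
$$
and the limit has $k$ distinct roots. The curve therefore has $m$ places at infinity, at which $W/t^2$ takes distinct values.

If $m=2$, then $\disc(g_t)$ is a nonzero constant times $(t^2-1)(3t^2-2)$ or $(t^2-1)(4t^2-1)$, according as $k=4$ or $k=5$. In both cases the curve has genus one.

Siegel's theorem \cite{Siegel29} states that an irreducible affine curve of positive genus, or with at least three places at infinity, has finitely many rational points with bounded denominators. Rational roots of $g_j$ have denominators bounded in terms of $k$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:ell}
If $j$ is large in terms of $k$, there is a prime $\ell\nmid2j$ such that $g_j$ has $\ell$-integral coefficients and
\begin{itemize}
\item for even $k$, $g_j(0)\equiv0$ and $g_j(W)\not\equiv W^m\pmod\ell$;
\item for odd $k$, $g_j(0)\not\equiv0\pmod\ell$ and $g_j$ has a multiple root modulo $\ell$.
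\end{itemize}
\end{lemma}

\begin{proof}
We first find an algebraic number $\xi\neq0,\pm1$ with the corresponding properties in characteristic zero. For even $k$, take any root $\xi\neq\pm1$ of $g_t(0)$.

For odd $k$, we seek a root $\xi$ of $\disc(g_t)$ with $g_\xi(0)\neq0$. As real $t$ tends to $1$ from either side, the Eisenstein property shows that $|t-1|^{-1}g_t(|t-1|^{1/m}W)$ tends to $W^m$ plus a nonzero constant. So for $t\neq1$ close to $1$, the polynomial $g_t$ has at most one positive root and at most one negative root. The numbers of positive and of negative roots are constant on any interval where $\Phi(t)\neq0$.

Recall that the only roots of $B_k$ in $[0,1]$ are $0$, $1/2$ and $1$. Also, $B_k'(0)=B_k'(1)$ is negative for $k\equiv1\pmod4$ and positive for $k\equiv3\pmod4$.

If $k\equiv1\pmod4$, then $B_k$ has a root greater than $1$. By \eqref{eq:special}, $g_0$ has at least two positive roots, and $g_t(0)\neq0$ for $0\leq t<1$. Hence $\disc(g_t)$ vanishes at some $\xi\in(0,1)$.

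If $k\equiv3\pmod4$, then $B_k(1+X)=B_k(X)+kX^{k-1}>0$ for $0<X\leq1/2$. Thus $g_t(0)\neq0$ for $1<t\leq2$. By Lemma \ref{lem:roots}, $g_2$ has $m\geq3$ distinct negative roots. Hence $\disc(g_t)$ vanishes at some $\xi\in(1,2)$.

In all cases, let $D$ be the minimal polynomial of $\xi^2$ over $\ZZ$. In $\QQ[t]$, the polynomial $D(t^2)$ is coprime to $t(t^2-1)$. For even $k$ it divides $g_t(0)$. For odd $k$ it divides $\disc(g_t)$ and is coprime to $g_t(0)$. The coefficient of $W^{m-1}$ in $g_j$ is $\binom k2(j^2-1)/3$. It follows that every prime $\ell\mid D(j^2)$, outside a finite set depending on $k$, has the required properties. Finally, $D(t^2)$ has at least two distinct roots, so the greatest prime factor of $D(j^2)$ tends to infinity with $j$ by \cite{Siegel21}.
\end{proof}

\subsection{A deep prime}

Call an index $c\in I$ \emph{distinguished} if every curve of Section \ref{sec:prelim} having $c$ among its subscripts has a deep prime in $\Sigma$.

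\begin{lemma}\label{lem:deep}
Let $j$ be large in terms of $k$, and let $C$ and $p$ be large in terms of $j$ and $k$. Then either $0\in I$ is distinguished, or there are at least two distinguished indices.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ consist of $2$, the primes dividing a denominator of a coefficient of $g_t(W)\in\QQ[t,W]$, and the primes dividing the numerator of $\Phi(0)$. Let $q^e$ be the largest prime power dividing $j$. Since $j$ is large, either $q\notin\mathcal Q$ or $e$ is large. We write $O^*(1)$ for a quantity that is bounded in terms of $k$ and vanishes if $q\notin\mathcal Q$. Each expression $e+O^*(1)$ occurring below is then positive.

Fix $\fq\mid q$, and normalize its valuation $v$ by $v(q)=1$. We have $v(\Phi(j))=v(\Phi(0))$, and each $v(w_a)$ is at least $O^*(1)$. Since
$$
\Phi(j)=\prod_{1\leq a\leq m}w_a\prod_{1\leq a<b\leq m}(w_a-w_b)^2,
$$
it follows that $v(w_a-w_b)=O^*(1)$ for $0\leq a<b\leq m$. Every $v(A_a)$ is at least $O^*(1)$, so \eqref{eq:factor} gives $v(y)>0$.

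By \eqref{id1}, \eqref{id2} and $\gcd(u,d)\mid2$, we have $\min\{v(A_a),v(A_b)\}=O^*(1)$ for $a\neq b$. Choose $c\in I$ with $v(A_c)$ maximal. Then $v(A_b)=O^*(1)$ for all other $b\in I$, and \eqref{eq:factor} yields
$$
v(A_c)=\mu\,(p\,v(y)-e)+O^*(1),
$$
where $\mu=2$ if $c=0$ and $\mu=1$ otherwise.

If $c$ is a subscript of one of our curves, then $A_c$ occurs in its parameter $s$ with exponent $1$, $-1$ or $2$. For large $p$, formula \eqref{eq:J} gives
$$
v(J)=-\nu p\,v(y)+\big(\nu e+O^*(1)\big)<0,\qquad \nu\in\{1,2,4,8\}.
$$
The term in parentheses is positive and bounded in terms of $j$ and $k$. Multiplying by the ramification index of $\fq$, we see that $\fq$ is deep. Thus $c$ is distinguished.

If $c\neq0$, then by Lemma \ref{lem:irr} some $\sigma\in\Gal(K/\QQ)$ sends $w_c$ to $w_{c'}$ with $c'\neq c$. The same argument at $\sigma\fq$ shows that $c'$ is distinguished.
\end{proof}

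\subsection{A shallow prime}\label{sec:shallow}

Let $\ell$ be as in Lemma \ref{lem:ell}, fix $\fl\mid\ell$, and write $v=\ord_\fl$. The $w_a$ with $a\in I$ are $\fl$-integral and are not all congruent modulo $\fl$. We will find a curve with a distinguished subscript for which $v(s)$ is nonzero and bounded in terms of $j$ and $k$. By \eqref{eq:J}, the prime $\fl$ is then shallow for that curve, once $C$ is large enough. Proposition \ref{prop:mod}(ii) then shows that $p\not\equiv-1\pmod M$, as required.

Suppose first that $\ell\nmid y$. Then $v(A_a)=0$ for all $a\in I$. Let $c$ be distinguished. If $k$ is even, choose $b\in I$ so that exactly one of $w_b$ and $w_c$ is a unit at $\fl$. Then
$$
v(s'_{cb})=v(w_b)-v(w_c)\neq0,
$$
and we use $E'_{cb}$.

If $k$ is odd, there are three indices, including $c$, for which exactly two of the corresponding $w_a$ are congruent modulo $\fl$. Indeed, if $w_c\equiv w_b$ for some $b\neq c$, take $0$, $b$ and $c$. Otherwise take $c$ together with any congruent pair. Label the three indices $a_1,a_2,a_3$ so that $w_{a_2}\equiv w_{a_3}$. Then
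$$
v(s_{a_1a_2a_3})=2v(w_{a_2}-w_{a_3})>0,
$$
and we use $E_{a_1a_2a_3}$. In both cases $v(s)$ takes one of finitely many values.

Suppose next that $\ell\mid y$, and put
$$
I_\fl=\{a\in I: v(A_a)>0\}.
$$
This set is nonempty. We have $\ell\nmid d$, since otherwise $\ell\mid u$. Hence $w_a\equiv-u^2/d^2$ for all $a\in I_\fl$, and so $I_\fl\neq I$.

If $I_\fl=\{a\}$, then $p\mid v(A_a)$ by \eqref{eq:factor}. For any other $b\in I$, the invariant of $E_{ab}$ has negative order divisible by $p$ at $\fl$. This contradicts Proposition \ref{prop:mod}(i).

Thus $|I_\fl|\geq2$. This forces $0\notin I_\fl$, because for odd $k$ no other $w_a$ is congruent to $w_0$. Choose $a\in I_\fl$ with $v(A_a)$ maximal. By \eqref{id1},
\begin{equation}\label{eq:bounded}
0<v(A_b)\leq v(w_a-w_b)\qquad\text{for all } b\in I_\fl\setminus\{a\}.
\end{equation}
As $a\neq0$, Lemma \ref{lem:deep} provides a distinguished index $c\neq a$. If $c\in I_\fl$, choose $b\in I\setminus I_\fl$. If $c\notin I_\fl$, choose $b\in I_\fl\setminus\{a\}$. In either case $v(s_{cb})$ is nonzero and bounded, by \eqref{eq:bounded}, and we use $E_{cb}$. This proves Theorem \ref{thm:all}, apart from the assertion that $j_0(5)=3$.

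%-------------------------------------------
\section{The case $k=5$}
%-------------------------------------------

Let $k=5$ and let $j\geq3$ be arbitrary. With $N=(j^2-1)/3$, we have
$$
g_j(W)=W^2+10NW+N(9N-4),\qquad (w_1-w_2)^2=16N(4N+1).
$$
The integer $9N(4N+1)=(j^2-1)(4j^2-1)$ lies strictly between $(2j^2-2)^2$ and $(2j^2-1)^2$, so $K$ is a real quadratic field. Equation \eqref{eq:factor} reads
\begin{equation}\label{eq:five}
96y^p=juQ,
\end{equation}
where
$$
Q=3A_1A_2=3u^4+10(j^2-1)u^2d^2+(j^2-1)(3j^2-7)d^4 .
$$
The curve $E_{012}$ has parameter
$$
s_{012}=\frac{4(4j^2-1)u^4}{(3j^2-7)Q}.
$$

\subsection{A deep prime for $E_{012}$}

Let $q$ be an odd prime factor of $j$ if there is one. Otherwise let $q=2$, so that $4\mid j$. We claim that $q\mid y$. For $q\geq5$ this is clear from \eqref{eq:five}. For $q\leq3$ it follows from
$$
S_j(x,d,5)\equiv S_j(x,d,1)=jx+\tfrac12j(j-1)d\equiv0\pmod q .
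$$
Write $v$ for the $q$-adic valuation, and put $e=v(j)$ and $P=p\,v(y)\geq p$.

Suppose that $q$ is odd. Then $j^2-1$ and $4j^2-1$ are units at $q$, and $v(3j^2-7)=v(7)$. If $q\nmid u$, then $v(Q)=P-e+v(3)$, and \eqref{eq:J} gives
$$
v(J)=-P+\big(e-v(21)\big).
$$
If $q\mid u$, then $q\nmid d$, so $v(Q)=v(7)$ and $v(u)=P-e+v(3)-v(7)$. Hence
$$
v(J)=-8P+\big(8e-8v(3)+12v(7)\big).
$$

Suppose that $q=2$. If $d$ is odd, then $u$ is odd and $v(Q)=P-e+5$. Hence
$$
v(J)=-P+(e+3).
$$
If $d$ is even, then $x$ is odd, and exactly one of $u/2$ and $d/2$ is odd. Thus $v(Q)=4$ and $v(u)=P-e+1$, whence
$$
v(J)=-8P+(8e+8).
$$

In all four cases the term in parentheses is nonnegative and bounded in terms of $j$. So, for large $C$ and $p$, each prime of $K$ above $q$ is deep for $E_{012}$.

\subsection{Completion of the proof}

The odd integers $2j-1$ and $2j+1$ are coprime and exceed $3$, and at least one of them is prime to $5$. Therefore some prime $\ell\notin\{2,5\}$ divides the numerator of $4N+1=(4j^2-1)/3$. Then $\ell\nmid j$, the number $N$ is $\ell$-integral, and
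$$
N\equiv-\tfrac14,\qquad w_1w_2\equiv\tfrac{25}{16},\qquad (w_1-w_2)^2\equiv0\pmod\ell .
$$
Thus $\ell$ has the properties listed in Lemma \ref{lem:ell}. Fix $\fl\mid\ell$.

If $\ell\nmid y$, then $\ord_\fl s_{012}=2\ord_\fl(w_1-w_2)>0$. So $\fl$ is shallow for $E_{012}$, which also has a deep prime.

If $\ell\mid y$, then Proposition \ref{prop:mod}(i) rules out $|I_\fl|=1$, as in Section \ref{sec:shallow}. Hence $I_\fl=\{1,2\}$ and $\ell\nmid u$. After relabelling, \eqref{eq:bounded} and \eqref{eq:factor} give
$$
\ord_\fl A_2=r,\qquad \ord_\fl A_1=p\ord_\fl y-r>0,
$$
with $0<r\leq\ord_\fl(w_1-w_2)$. The Galois conjugate $\bar\fl$ of $\fl$ satisfies $\ord_{\bar\fl}A_1=r$. For the curve $E_{01}$, whose parameter is $-u^2/A_1$, we obtain
$$
\ord_\fl J=-p\ord_\fl y+r<0,\qquad \ord_{\bar\fl}J=-r .
$$
Thus $\fl$ is deep and $\bar\fl$ is shallow for $E_{01}$.

In either case, Proposition \ref{prop:mod}(ii) shows that $p\not\equiv-1\pmod M$. The proof of Theorem \ref{thm:all} is complete.

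%-------------------------------------------
\section{Concluding remarks}
%-------------------------------------------

One expects \eqref{eq:main} to have finitely many solutions for every $j\geq3$ and $k\geq5$. We have proved this only under the hypothesis of Theorem \ref{thm:finite}. For odd $k$, a source of difficulty in general is the pair of identities
$$
S_j(2-j,2,k)=j^k\quad(j\text{ odd}),\qquad S_j(1-j/2,1,k)=(j/2)^k\quad(j\text{ even}).
$$
For $(j,k)=(3,5)$, the first is the nontrivial solution found in \cite{BK}. The Frey curves attached to these pairs $(x,d)$ have good reduction outside $\Sigma$, so our argument must allow for them among the curves $E_\ff$. We distinguish them from a putative solution only through a quadratic character modulo $p$, and this is why Theorem \ref{thm:all} does not reach all large exponents.

Taking $j=3^p$ in the first identity gives a solution of \eqref{eq:main} with any prescribed prime exponent $p$. For odd $k$, therefore, the modulus $M$ in Theorem \ref{thm:all} cannot be chosen independently of $j$.

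\begin{thebibliography}{99}

\bibitem{BK} M. A. Bennett and A. Koutsianas, \emph{The equation $(x-d)^5+x^5+(x+d)^5=y^n$}, arXiv:2006.10349.

\bibitem{BPS} M. A. Bennett, V. Patel and S. Siksek, \emph{Superelliptic equations arising from sums of consecutive powers}, Acta Arith. \textbf{172} (2016), 377--393.

\bibitem{BS} M. A. Bennett and C. M. Skinner, \emph{Ternary Diophantine equations via Galois representations and modular forms}, Canad. J. Math. \textbf{56} (2004), 23--54.

\bibitem{Blasius} D. Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in: Noncommutative Geometry and Number Theory, Vieweg, 2006, 35--56.

\bibitem{Brillhart} J. Brillhart, \emph{On the Euler and Bernoulli polynomials}, J. Reine Angew. Math. \textbf{234} (1969), 45--64.

\bibitem{Survey} N. Coppola, M. Curc\'o-Iranzo, M. Khawaja, V. Patel and \"O. \"Ulkem, \emph{Power values of power sums: a survey}, arXiv:2306.05168.

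\bibitem{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem{DDKT} P. Das, P. K. Dey, A. Koutsianas and N. Tzanakis, \emph{Perfect powers in sum of three fifth powers}, arXiv:2008.07804.

\bibitem{Dilcher} K. Dilcher, \emph{On multiple zeros of Bernoulli polynomials}, Acta Arith. \textbf{134} (2008), 149--155.

\bibitem{Freitas} N. Freitas, \emph{Recipes to Fermat-type equations of the form $x^r+y^r=Cz^p$}, Math. Z. \textbf{279} (2015), 605--639.

\bibitem{FLHS} N. Freitas, B. V. Le Hung and S. Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. \textbf{201} (2015), 159--206.

\bibitem{FN} N. Freitas and F. Najman, \emph{Two results on $x^r+y^r=dz^p$}, arXiv:2207.05585.

\bibitem{FS} N. Freitas and S. Siksek, \emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields}, Compos. Math. \textbf{151} (2015), 1395--1415.

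\bibitem{HK} E. Halberstadt and A. Kraus, \emph{Courbes de Fermat: r\'esultats et probl\`emes}, J. Reine Angew. Math. \textbf{548} (2002), 167--234.

\bibitem{KO} A. Kraus and J. Oesterl\'e, \emph{Sur une question de B. Mazur}, Math. Ann. \textbf{293} (1992), 259--275.

\bibitem{Langen} J. M. van Langen, \emph{On the sum of fourth powers in arithmetic progression}, Int. J. Number Theory \textbf{17} (2021), 191--221.

\bibitem{PS} V. Patel and S. Siksek, \emph{On powers that are sums of consecutive like powers}, Res. Number Theory \textbf{3} (2017), Article 2.

\bibitem{Polya} G. P\'olya, \emph{Bemerkung \"uber die Integraldarstellung der Riemannschen $\xi$-Funktion}, Acta Math. \textbf{48} (1926), 305--317.

\bibitem{PoSt} A. Postnikov and R. P. Stanley, \emph{Deformations of Coxeter hyperplane arrangements}, J. Combin. Theory Ser. A \textbf{91} (2000), 544--597.

\bibitem{Siegel21} C. L. Siegel, \emph{Approximation algebraischer Zahlen}, Math. Z. \textbf{10} (1921), 173--213.

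\bibitem{Siegel29} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no. 1.

\bibitem{VT} L. Villagra Torcomian, \emph{On the sum of fifth powers in arithmetic progression}, arXiv:2404.03457.

\end{thebibliography}

\end{document}
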